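\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,fullpage,chngcntr}
\usepackage[utf8]{inputenc}
\usepackage{theorem}

{\theorembodyfont{\slshape}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}}
{\theorembodyfont{\upshape}
\newtheorem{remark}[proposition]{Remark}}

\newcommand\SL{\mathrm{SL}}
\newcommand\Gal{\mathrm{Gal}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\C{{\mathbb C}}
\newcommand\HH{{\mathbb H}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\qed{\hfill$\square$}

\counterwithin{table}{section}

\title{CM-Points on Straight Lines over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a CM-point on a non-special straight line, defined over any subfield~$F$ of~$\C$, is of degree at most~$2$ over~$F$. The bound is sharp and has no exceptions. Allombert, Bilu and Pizarro-Madariaga obtained it for ${F=\Q}$. More generally, a non-special line never passes through three CM-points with the same discriminants.
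\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Throughout, $j$~is the modular invariant on the upper half-plane~$\HH$. A \textsl{singular modulus} is a value $j(\tau)$ with ${[\Q(\tau):\Q]=2}$, and its \textsl{discriminant} is that of the endomorphism ring of the lattice ${\Z\tau+\Z}$. A \textsl{CM-point} is a point of~$\C^2$ whose two coordinates are singular moduli.

By a theorem of André~\cite{An98}, an irreducible plane curve with infinitely many CM-points is a vertical line, a horizontal line or a modular curve. The straight lines with infinitely many CM-points are therefore the following ones, called \textsl{special}:
\begin{itemize}
\item the lines ${x_1=\alpha}$ and ${x_2=\alpha}$, where~$\alpha$ is a singular modulus;
\item the diagonal ${x_1=x_2}$.
\end{itemize}

André's theorem was made effective by Kühne~\cite{Ku12,Ku13} and by Bilu, Masser and Zannier~\cite{BMZ13}. Allombert, Bilu and Pizarro-Madariaga \cite[Theorem~1.2]{ABP15} then found an exact answer for all rational lines at once.

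\begin{theorem}
\label{thabp}
If a CM-point $(\alpha,\beta)$ lies on a non-special straight line defined over~$\Q$, then either both coordinates are rational, or they are distinct and generate the same quadratic field.
\end{theorem}

For other fields of definition the published results are less precise. Kühne \cite[Theorem~4]{Ku13} showed that the CM-points on non-special lines over number fields of a given degree~$\nu$ can be bounded effectively. Bilu and Kühne~\cite{BK20} treated linear subvarieties of~$\C^n$, with bounds involving the height. Fowler \cite[Theorem~1.2]{Fo26} recently removed the height; for lines, his bound on the discriminants is
${|\Delta|^{1/2}\le \exp\bigl(10^{59}(\nu!)^{12}\bigr)}$.
Exact results for lines of \textsl{rational slope} are due to Faye and Riffaut~\cite{FR18} and to Bilu, Faye and Zhu~\cite{BFZ20}.

The work closest to ours is that of Bilu, Luca and Masser~\cite{BLM17}. They proved that only finitely many triples of CM-points lie on non-special lines. It follows that Theorem~\ref{thabp} extends to all fields, up to a finite set of exceptional points. Their proof is not effective and does not determine this set.

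We show that the set is empty.

\begin{theorem}
\label{thmain}
Let~$F$ be any subfield of~$\C$. A CM-point $(\alpha,\beta)$ lies on a non-special straight line defined over~$F$ if and only if either
\begin{equation}
\label{edeg1}
\alpha,\beta\in F,
\end{equation}
or
\begin{equation}
\label{edeg2}
\alpha\ne\beta,\qquad F(\alpha)=F(\beta),\qquad [F(\alpha):F]=2.
\end{equation}
\end{theorem}

We deduce this from a stronger statement, in which no field appears.

\begin{theorem}
\label{thtriple}
Let $(\alpha_k,\beta_k)$, ${k=1,2,3}$, be three distinct CM-points. Suppose that the~$\alpha_k$ have a common discriminant~$\Delta_1$, and the~$\beta_k$ have a common discriminant~$\Delta_2$. Then no non-special straight line contains all three points.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item
Let ${[F:\Q]=\nu}$. By Theorem~\ref{thmain}, for a CM-point on a non-special line over~$F$, \textsl{the class numbers of both discriminants divide~$2\nu$}. Every even class number~$2\nu$ occurs. Indeed, let~$\alpha$ be a singular modulus of degree~$2\nu$. An element~$\sigma$ of order~$2$ of the class group is central in the Galois group of the ring class field over~$\Q$, so it induces an involution of $\Q(\alpha)$. The line ${x_1+x_2=\alpha+\alpha^\sigma}$ is defined over its fixed field, which has degree~$\nu$.

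Any lower bound for class numbers now gives a bound for the discriminants. For instance, the estimate ${h(\Delta)\ge10^{-3}(\log|\Delta|)^{1/2}}$ of \cite[Proposition~2.2]{Fo26} gives ${|\Delta|\le\exp(4\cdot10^6\nu^2)}$.

\item
Theorem~\ref{thmain} implies that
$$
[\Q(A,\alpha,\beta):\Q(A,\alpha+A\beta)]\le2
$$
for all distinct singular moduli $\alpha,\beta$ and all ${A\in\C^\times}$. For rational~$A$ this follows from~\cite{FR18,BFZ20}.

\item
In geometric terms, Theorem~\ref{thtriple} says that a triangle whose vertices are conjugate singular moduli is determined by its similarity class, up to reflection in the real axis.

\item
Some hypothesis on the discriminants is needed in Theorem~\ref{thtriple}. Up to interchanging the coordinates, exactly two non-special lines over~$\Q$ contain three CM-points \cite[Remark~5.3]{ABP15}. One might hope that this list, like Theorem~\ref{thabp}, stays valid over all fields. It does not: in Remark~\ref{rfinal} we give a further line, defined over $\Q(\sqrt5)$.
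\end{enumerate}
\end{remark}

The proof in~\cite{ABP15} uses three Galois conjugates of a point, chosen so that one term of a determinant dominates. This works because a rational line contains all the conjugates. Over a larger field we have no such choice, and we study instead the ratio ${(\alpha_1-\alpha_2)/(\alpha_2-\alpha_3)}$ for an arbitrary triple. We prove that its largest conjugates are exactly those in which~$\alpha_1$ is largest.

Section~\ref{smoduli} collects known facts on singular moduli. In Section~\ref{ssep} we bound from below the distance between two conjugates, and in Section~\ref{sratio} we prove the statement about the ratio. Theorems~\ref{thmain} and~\ref{thtriple} are proved in Section~\ref{sproof}. Apart from the quoted results, no machine computation is used.

\section{Singular Moduli}
\label{smoduli}

In this section we fix notation and recall what we need about the size of singular moduli and the fields they generate. A general reference is \cite[Sections~7,~9 and~11]{Co89}.

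\subsection{Conjugates and Denominators}

The singular moduli of discriminant~$\Delta$ form one Galois orbit over~$\Q$, and their number is the class number $h(\Delta)$. If~$\alpha$ is one of them, they all lie in $\Q(\sqrt\Delta,\alpha)$. They are listed without repetition by
$$
j\left(\frac{-b+\sqrt\Delta}{2a}\right),
$$
where $(a,b,c)$ runs through the triples of integers with ${\gcd(a,b,c)=1}$, ${b^2-4ac=\Delta}$, and either ${-a<b\le a<c}$ or ${0\le b\le a=c}$. The arguments of~$j$ here belong to the standard fundamental domain of $\SL_2(\Z)$. As in~\cite{BGT26}, we call~$a$ the \textsl{denominator} of the singular modulus. Exactly one singular modulus of discriminant~$\Delta$ has denominator~$1$. It is real, and is called \textsl{dominant}.

For~$z$ in the fundamental domain we have, by \cite[Lemma~1]{BMZ13},
\begin{equation}
\label{ebmz}
\bigl||j(z)|-e^{2\pi\Im z}\bigr|\le2079.
\end{equation}
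Write
$$
d=|\Delta|,\qquad X=e^{\pi\sqrt d}.
$$
A singular modulus~$\alpha$ of discriminant~$\Delta$ and denominator~$a$ thus satisfies
\begin{equation}
\label{esize}
\bigl||\alpha|-X^{1/a}\bigr|\le2079.
\end{equation}
We shall only deal with ${h(\Delta)\ge3}$. Then ${d\ge23}$ and ${X^{1/2}>1869}$, so that ${X^{1/2}+4158<0.002X}$. Hence, for the dominant singular modulus~$\xi$ and any conjugate ${\alpha\ne\xi}$,
\begin{equation}
\label{edom}
0.99X\le|\xi-\alpha|\le1.01X.
\end{equation}

\begin{lemma}
\label{lden}
\begin{enumerate}
\item
\label{iisog}
Let~$\xi$ and~$\alpha$ have discriminant~$\Delta$ and denominators~$1$ and~$2$, respectively, and let ${\sigma\in\Gal(\bar\Q/\Q)}$. If~$\xi^\sigma$ has denominator~$2$, then~$\alpha^\sigma$ has denominator at most~$4$.
\item
\label{inotwo}
If ${\Delta\equiv4\bmod32}$, then no singular modulus of discriminant~$\Delta$ has denominator~$2$.
\end{enumerate}
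\end{lemma}

\paragraph{Proof.}
We have ${\alpha=j(\tau)}$ with ${\tau=(-b+\sqrt\Delta)/4}$, and ${\xi=j(2\tau)}$. So $(\xi,\alpha)$ is a zero of the symmetric modular polynomial ${\Phi_2\in\Z[x_1,x_2]}$, and the same holds for $(\xi^\sigma,\alpha^\sigma)$. Write ${\xi^\sigma=j(z)}$ with ${\Im z=\sqrt d/4}$. Then~$\alpha^\sigma$ is one of $j(2z)$, $j(z/2)$, ${j((z+1)/2)}$, and all three arguments have imaginary part at least $\sqrt d/8$. In an $\SL_2(\Z)$-orbit, the point of the fundamental domain has the largest imaginary part. This proves the first statement.

If ${a=2}$ and ${b^2-8c\equiv4\bmod32}$ with ${-2<b\le2}$, then ${b=2}$ and ${4\mid c}$. This contradicts ${\gcd(a,b,c)=1}$, and proves the second statement. \qed

\subsection{Singular Moduli Generating the Same Field}

\begin{proposition}[Allombert, Bilu, Pizarro-Madariaga]
\label{pfields}
Suppose that two singular moduli, of discriminants~$\Delta_1$ and~$\Delta_2$ with ${|\Delta_1|>|\Delta_2|}$, generate the same field~$L$, and that ${[L:\Q]\ge3}$. Then either
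\begin{equation}
\label{efour}
\Delta_1=4\Delta_2,\qquad \Delta_2\equiv1\bmod8,
\end{equation}
or~$L$ is one of the six fields of Table~\ref{tafields}, and both discriminants are listed there next to~$L$.
\end{proposition}

This is Corollary~4.2 together with Proposition~4.3 of~\cite{ABP15}. The congruence in~\eqref{efour} comes from the formula ${h(4\Delta)=\bigl(2-(\frac\Delta2)\bigr)h(\Delta)}$, valid for ${\Delta<-4}$ \cite[Corollary~7.28]{Co89}. We have added the last two columns of the table for use in Section~\ref{sproof}.

\begin{table}[ht]
\caption{The exceptional fields of degree at least~$3$}
\label{tafields}
{\footnotesize
$$
\begin{array}{l|r|l|r}
\text{Field $L$}&\Delta&\text{Triples $(a,b,c)$ with $a>1$}&s(\Delta)\\
\hline
\Q(\sqrt2,\sqrt3)&-96&(3,0,8),\ (4,4,7),\ (5,2,5)&6.53\\
&-192&(3,0,16),\ (4,4,13),\ (7,2,7)&9.24\\
&-288&(4,4,19),\ (8,0,9),\ (8,8,11)&12.73\\
\hline
\Q(\sqrt3,\sqrt5)&-180&(2,2,23),\ (5,0,9),\ (7,4,7)&6.71\\
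&-240&(3,0,20),\ (4,0,15),\ (5,0,12)&10.33\\
\hline
\Q(\sqrt5,\sqrt{13})&-195&(3,3,17),\ (5,5,11),\ (7,1,7)&9.31\\
&-520&(2,0,65),\ (5,0,26),\ (10,0,13)&11.40\\
&-715&(5,5,37),\ (11,11,19),\ (13,13,17)&21.39\\
\hline
\Q(\sqrt2,\sqrt5)&-120&(2,0,15),\ (3,0,10),\ (5,0,6)&5.48\\
&-160&(4,4,11),\ (5,0,8),\ (7,6,7)&9.49\\
&-280&(2,0,35),\ (5,0,14),\ (7,0,10)&8.37\\
&-760&(2,0,95),\ (5,0,38),\ (10,0,19)&13.78\\
\hline
\Q(\sqrt5,\sqrt{17})&-340&(2,2,43),\ (5,0,17),\ (10,10,11)&9.22\\
&-595&(5,5,31),\ (7,7,23),\ (13,9,13)&19.51\\
\hline
\Q(\sqrt2,\sqrt3,\sqrt5)&-480&(3,0,40),\ (4,4,31),\ (5,0,24),\ (8,0,15),&\\
&&(8,8,17),\ (11,2,11),\ (12,12,13)&\\
&-960&(3,0,80),\ (4,4,61),\ (5,0,48),\ (12,12,23),&\\
&&(15,0,16),\ (16,16,19),\ (17,14,17)&
\end{array}
$$
Here ${s(\Delta)=(1-1/a)|\Delta|^{1/2}}$, where~$a$ is the least denominator exceeding~$1$; the values are rounded.
}
\end{table}

\section{Separating Conjugate Singular Moduli}
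\label{ssep}

The idea of applying a separation bound to linear equations in singular moduli is due to Bilu, Faye and Zhu~\cite{BFZ20}. Their bound $800d^{-4}$ allows different discriminants, but it is too weak for us when~$d$ is small. In this section we prove a sharper one for equal discriminants, by measuring lengths in the hyperbolic metric $|dz|/\Im z$.

\subsection{The Derivative of~$j$}

For ${w\in\C}$ put ${m(w)=\min\{|w|,|w-1728|\}}$.

\begin{lemma}
\label{lder}
Let ${z\in\HH}$ and ${w=j(z)}$. Then ${|j'(z)|\Im z\ge41\,m(w)^{2/3}}$. If ${m(w)\le100}$, then~$41$ may be replaced by~$54$.
\end{lemma}

\paragraph{Proof.}
Both sides are $\SL_2(\Z)$-invariant, so we may take~$z$ in the fundamental domain. Put ${q=e^{2\pi iz}}$ and ${\eta^{24}=q\prod_{n\ge1}(1-q^n)^{24}}$. The classical identities
$$
j=E_4^3/\eta^{24},\qquad j-1728=E_6^2/\eta^{24},\qquad j'=-2\pi iE_4^2E_6/\eta^{24}
$$
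give
$$
|j'(z)|=2\pi|w|^{2/3}|w-1728|^{1/2}|q|^{1/6}\prod_{n\ge1}|1-q^n|^4.
$$
Since ${\Im z\ge\sqrt3/2}$, we have ${|q|<0.0044}$, and the product is at least ${1-4|q|/(1-|q|)>0.98}$.

Let ${M=\max\{|w|,|w-1728|\}}$. Then ${|w|^{2/3}|w-1728|^{1/2}\ge m(w)^{2/3}M^{1/2}}$, and ${|q|^{-1}\le M+2079}$ by~\eqref{ebmz}. As ${0.98\pi\sqrt3>5.3}$, we get
$$
|j'(z)|\Im z\ge5.3\,m(w)^{2/3}\frac{M^{1/2}}{(M+2079)^{1/6}}.
$$
The fraction increases with~$M$. We always have ${M\ge864}$, so the fraction exceeds $7.76$. If ${m(w)\le100}$, then ${M\ge1628}$, and it exceeds $10.25$. \qed

\subsection{The Distance between two Conjugates}

\begin{proposition}
\label{psep}
Let ${\alpha\ne\alpha'}$ be singular moduli of the same discriminant ${\Delta=-d}$, where ${d\ge23}$. Then
\begin{equation}
\label{esep}
|\alpha-\alpha'|\ge\min\{50,\,10^4d^{-3/2}\}\ge200X^{-1/6}.
\end{equation}
If ${|\alpha|\ge3000}$, then also
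\begin{equation}
\label{esepbig}
|\alpha-\alpha'|\ge\min\{200,\,40|\alpha|^{2/3}d^{-1/2}\}.
\end{equation}
\end{proposition}

\paragraph{Proof.}
Let~$S$ be the segment joining~$\alpha$ to~$\alpha'$, and ${\delta=|\alpha-\alpha'|}$ its length. Since ${j:\HH\to\C}$ is a branched covering,~$S$ lifts to a path in~$\HH$, which is smooth except possibly above~$0$ and~$1728$. Its endpoints are distinct and have the form
$$
\tau=\frac{-b+\sqrt\Delta}{2a},\qquad \tau'=\frac{-b'+\sqrt\Delta}{2a'},\qquad b^2-4ac=b'^2-4a'c'=\Delta,
$$
with integer triples which need not be reduced. The hyperbolic distance~$r$ between them satisfies
$$
\cosh r=1+\frac{|\tau-\tau'|^2}{2\Im\tau\Im\tau'}=\frac{2ac'+2a'c-bb'}{d}.
$$
The last numerator exceeds~$d$, and has the parity of~$d$ because ${b\equiv b'\equiv d\bmod2}$. Hence ${\cosh r\ge1+2/d}$, that is, ${\sinh(r/2)\ge d^{-1/2}}$. It follows that ${r\ge2d^{-1/2}(1-1/(6d))\ge1.98d^{-1/2}}$. The lifted path has length at least~$r$, so Lemma~\ref{lder} gives
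\begin{equation}
\label{eint}
\int_S m(w)^{-2/3}|dw|\ge1.98\,\kappa\,d^{-1/2},
\end{equation}
with ${\kappa=41}$ in general, and ${\kappa=54}$ if ${m\le100}$ on~$S$.

To prove the first inequality of~\eqref{esep}, assume that ${\delta<50}$. If ${m>50}$ on~$S$, then~\eqref{eint} yields
$$
\delta\ge1.98\cdot41\cdot50^{2/3}d^{-1/2}>1000d^{-1/2}>10^4d^{-3/2}.
$$
Otherwise~$S$ stays within distance~$100$ of a point ${w_0\in\{0,1728\}}$, and ${m(w)=|w-w_0|}$ on~$S$. For a given length~$\delta$, the integral is largest when~$w_0$ is the midpoint of~$S$, and it then equals $6(\delta/2)^{1/3}$. Thus
$$
\delta\ge2(1.98\cdot9)^3d^{-3/2}>10^4d^{-3/2}.
$$
The second inequality of~\eqref{esep} holds because ${X^{1/6}>12}$ and
\begin{equation}
\label{esixth}
X^{1/6}\ge\frac1{3!}\left(\frac{\pi\sqrt d}6\right)^3>0.02\,d^{3/2}.
\end{equation}

Finally, let ${|\alpha|\ge3000}$ and ${\delta<200}$. On~$S$ we have ${m\ge|\alpha|-1928\ge0.357|\alpha|}$, whence ${m^{2/3}\ge|\alpha|^{2/3}/2}$. Now~\eqref{eint} gives ${\delta\ge40|\alpha|^{2/3}d^{-1/2}}$. \qed

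\section{The Ratio of three Conjugates}
\label{sratio}

In this section we locate the largest conjugates of the ratio formed from three singular moduli of one discriminant. The result holds for every discriminant and every triple, which is why the main theorems have no exceptions.

\begin{theorem}
\label{thratio}
Let $\alpha_1,\alpha_2,\alpha_3$ be distinct singular moduli of the same discriminant, and put
$$
\lambda=\frac{\alpha_1-\alpha_2}{\alpha_2-\alpha_3}.
$$
The function ${\sigma\mapsto|\lambda^\sigma|}$ on $\Gal(\bar\Q/\Q)$ attains its maximum at~$\sigma$ if and only if~$\alpha_1^\sigma$ is dominant.
\end{theorem}

\paragraph{Proof.}
Let ${\Delta=-d}$ be the discriminant; we have ${d\ge23}$. After conjugating the triple, we may suppose that~$\alpha_1$ is dominant. If~$\sigma$ fixes the real number~$\alpha_1$, it acts on $\Q(\sqrt\Delta,\alpha_1)$ trivially or as complex conjugation. This field contains~$\lambda$, so ${|\lambda^\sigma|=|\lambda|}$.

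It remains to show that ${|\lambda^\sigma|<|\lambda|}$ when~$\alpha_1^\sigma$ is not dominant. Suppose that ${|\lambda^\sigma|\ge|\lambda|}$ for such a~$\sigma$, and put ${\delta=|\alpha_2^\sigma-\alpha_3^\sigma|}$. By~\eqref{edom},
\begin{equation}
\label{ekey}
0.99X\delta\le|\alpha_1^\sigma-\alpha_2^\sigma|\cdot|\alpha_2-\alpha_3|.
\end{equation}
Write ${B_a=X^{1/a}+2079}$. By~\eqref{esize}, two conjugates with denominators at least~$a$ are at distance at most~$2B_a$.

The right-hand side of~\eqref{ekey} is at most ${1.01X\cdot2B_2<0.01X^2}$. If~$\alpha_2^\sigma$ or~$\alpha_3^\sigma$ were dominant, the left-hand side would be at least $(0.99X)^2$. So none of the three~$\alpha_k^\sigma$ is dominant, and~\eqref{ekey} gives
\begin{equation}
\label{ecrude}
\delta\le\frac{4B_2^2}{0.99X}\le4.05\bigl(1+2079X^{-1/2}\bigr)^2<
\begin{cases}
19&\text{if $d\ge23$},\\
4.3&\text{if $d\ge60$}.
\end{cases}
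\end{equation}
Here we used ${X^{1/2}>1869}$ and ${X^{1/2}>10^5}$, respectively. On the other hand,~\eqref{esep} gives ${\delta>21}$ for ${d\le60}$ and ${\delta>5.7}$ for ${d\le144}$. We conclude that ${d>144}$. In particular,
$$
X^{1/4}>e^{3\pi}>12000,\qquad B_2\le1.01X^{1/2},\qquad B_3\le1.01X^{1/3}.
$$

We claim that~$\alpha_2^\sigma$ and~$\alpha_3^\sigma$ have denominators at least~$5$. If not, one of them has absolute value at least ${X^{1/4}/2>3000}$. Then~\eqref{esepbig} and~\eqref{esixth} give
$$
\delta\ge\min\{200,\,25X^{1/6}d^{-1/2}\}\ge25,
$$
which contradicts~\eqref{ecrude}.

If~$\alpha_1^\sigma$ has denominator at least~$3$, the claim gives ${|\alpha_1^\sigma-\alpha_2^\sigma|\le2B_3}$. If it has denominator~$2$, then the claim and Lemma~\ref{lden}(\ref{iisog}) show that neither~$\alpha_2$ nor~$\alpha_3$ has denominator~$2$, so ${|\alpha_2-\alpha_3|\le2B_3}$. In both cases~\eqref{ekey} yields
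$$
\delta\le\frac{4B_2B_3}{0.99X}<4.2X^{-1/6},
$$
and this contradicts~\eqref{esep}. \qed

\section{Proof of Theorems~\ref{thmain} and~\ref{thtriple}}
\label{sproof}

We begin with Theorem~\ref{thtriple}. Suppose that the three points $(\alpha_k,\beta_k)$ lie on a non-special line~$\ell$. A vertical or horizontal line through a CM-point is special, so~$\ell$ has an equation ${x_2=Ax_1+B}$ with ${A\ne0}$. Hence the~$\alpha_k$ are distinct, the~$\beta_k$ are distinct, and
\begin{equation}
\label{eratios}
\frac{\alpha_1-\alpha_2}{\alpha_2-\alpha_3}=\frac{\beta_1-\beta_2}{\beta_2-\beta_3}.
\end{equation}
This identity persists if we renumber the points or apply an element of $\Gal(\bar\Q/\Q)$ to all of them. We write ${X_i=e^{\pi|\Delta_i|^{1/2}}}$ for ${i=1,2}$.

\subsection{The Coordinates are Dominant Together}

The next lemma extends \cite[Lemma~5.2]{ABP15}. Over~$\Q$ the equality of fields is immediate from the equation of the line. Here it is a consequence of Theorem~\ref{thratio}.

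\begin{lemma}
\label{lboth}
For every~$k$ and every ${\sigma\in\Gal(\bar\Q/\Q)}$, the number~$\alpha_k^\sigma$ is dominant if and only if~$\beta_k^\sigma$ is. Moreover, ${\Q(\alpha_k)=\Q(\beta_k)}$ and ${\Delta_1\ne\Delta_2}$.
\end{lemma}

\paragraph{Proof.}
For ${k=1}$, the first statement is Theorem~\ref{thratio} applied to both sides of~\eqref{eratios}. The other values of~$k$ follow by renumbering.

Choose~$\sigma$ making~$\alpha_k^\sigma$ and~$\beta_k^\sigma$ dominant. By the first statement, these two numbers have the same stabilizer in $\Gal(\bar\Q/\Q)$. Hence ${\Q(\alpha_k)=\Q(\beta_k)}$. If ${\Delta_1=\Delta_2}$, the two numbers are equal. Then ${\alpha_k=\beta_k}$ for all~$k$, and~$\ell$ is the diagonal, which is special. \qed

\bigskip

When~$\alpha_1$ and~$\beta_1$ are dominant,~\eqref{edom} and~\eqref{eratios} give
\begin{equation}
\label{ecompare}
\frac1{1.03}\cdot\frac{|\alpha_2-\alpha_3|}{X_1}\le\frac{|\beta_2-\beta_3|}{X_2}\le1.03\,\frac{|\alpha_2-\alpha_3|}{X_1}.
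\end{equation}
Interchanging the coordinates if necessary, we assume that ${|\Delta_1|>|\Delta_2|}$. The field ${L=\Q(\alpha_1)=\Q(\beta_1)}$ has degree at least~$3$, so Proposition~\ref{pfields} applies. We show that each of its alternatives contradicts~\eqref{ecompare}.

\subsection{The case ${\Delta_1=4\Delta_2}$}

Assume~\eqref{efour}, and conjugate the points so that~$\alpha_1$ and~$\beta_1$ are dominant. We have ${X_1=X_2^2}$ and ${X_1^{1/3}>1869^{4/3}>23000}$. By Lemma~\ref{lden}(\ref{inotwo}), the denominators of~$\alpha_2$ and~$\alpha_3$ are at least~$3$, so ${|\alpha_2-\alpha_3|\le2.2X_1^{1/3}}$. Now~\eqref{ecompare} gives
$$
|\beta_2-\beta_3|\le3X_2X_1^{-2/3}=3X_2^{-1/3},
$$
which contradicts~\eqref{esep}.

\subsection{The Exceptional Fields}

Let~$L$ be a field of Table~\ref{tafields}. It is Galois over~$\Q$, and its group~$G$ is annihilated by~$2$. Let~$\xi_i$ be the dominant singular modulus of discriminant~$\Delta_i$. By Lemma~\ref{lboth}, there are distinct ${\sigma_1,\sigma_2,\sigma_3\in G}$ with ${(\alpha_k,\beta_k)=(\xi_1,\xi_2)^{\sigma_k}}$. For ${\{k,l,n\}=\{1,2,3\}}$ put
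$$
(u_k,v_k)=(\xi_1,\xi_2)^{\sigma_l\sigma_n}.
$$
The three products $\sigma_l\sigma_n$ are distinct and non-trivial. So the~$u_k$ are distinct and non-dominant, and so are the~$v_k$. The automorphism~$\sigma_k$ carries our three points to $(\xi_1,\xi_2)$, $(u_l,v_l)$ and $(u_n,v_n)$. Hence~\eqref{ecompare} gives
\begin{equation}
\label{euv}
\frac1{1.03}\cdot\frac{|u_l-u_n|}{X_1}\le\frac{|v_l-v_n|}{X_2}\le1.03\,\frac{|u_l-u_n|}{X_1}\qquad(l\ne n).
\end{equation}

\paragraph{Degree~$4$.}
For a discriminant~$\Delta$ of class number~$4$ in the table, let $\mu(\Delta)$ be the maximum of ${|u-u'|/X}$ over the pairs of its non-dominant singular moduli. The~$u_k$ and the~$v_k$ are all the non-dominant singular moduli of their discriminants. So, by~\eqref{euv}, the numbers $\mu(\Delta_1)$ and $\mu(\Delta_2)$ agree up to a factor of at most $1.03$.

Let ${a\le a'\le a''}$ be the three denominators exceeding~$1$. In each of the fourteen rows we have
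$$
\frac{\sqrt d}a>3.16,\qquad \sqrt d\left(\frac1a-\frac1{a'}\right)>0.63,
$$
the extreme case for both being ${d=160}$. Thus ${X^{1/a}>20000}$ and ${X^{1/a'}<X^{1/a}/7}$. Since ${1/7+4158/20000<0.36}$, estimate~\eqref{esize} shows that
$$
0.64\,e^{-\pi s(\Delta)}\le\mu(\Delta)\le1.36\,e^{-\pi s(\Delta)},\qquad s(\Delta)=\left(1-\frac1a\right)\sqrt d.
$$
It follows that ${e^{\pi|s(\Delta_1)-s(\Delta_2)|}\le1.03\cdot1.36/0.64<3}$. But in the table, any two values of~$s$ belonging to the same field differ by more than~$1$. This is a contradiction.

\paragraph{Degree~$8$.}
Here ${\Delta_1=-960}$ and ${\Delta_2=-480}$. Only two singular moduli of discriminant $-480$ have denominator exceeding~$8$. So one of the~$v_k$, say~$v_2$, satisfies ${|v_2|\ge X_2^{1/8}-2079>3000}$, and~\eqref{esepbig} gives ${|v_2-v_3|\ge200}$. On the other hand,~$u_2$ and~$u_3$ have denominators at least~$3$, so ${|u_2-u_3|\le2.01X_1^{1/3}}$. By~\eqref{euv},
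$$
|v_2-v_3|\le2.1\exp\Bigl(\pi\bigl(\sqrt{480}-\tfrac23\sqrt{960}\bigr)\Bigr)<110.
$$
This last contradiction proves Theorem~\ref{thtriple}. \qed

\subsection{Completing the proof}

We now deduce Theorem~\ref{thmain}. Let the CM-point $(\alpha,\beta)$ lie on a non-special line~$\ell$ defined over~$F$. As before,~$\ell$ has an equation ${x_2=Ax_1+B}$ with ${A\in F^\times}$ and ${B\in F}$. Hence ${F(\alpha)=F(\beta)}$. The $F$-embeddings of this field into~$\C$ take $(\alpha,\beta)$ to ${[F(\alpha):F]}$ distinct CM-points of~$\ell$, all with the same pair of discriminants. By Theorem~\ref{thtriple}, the degree is at most~$2$. If it is~$1$, we have~\eqref{edeg1}. If it is~$2$, then ${\alpha\ne\beta}$, for otherwise~$\ell$ would share two points with the diagonal. So we have~\eqref{edeg2}.

Conversely, under~\eqref{edeg1} we may take the line of slope~$2$ through $(\alpha,\beta)$. Under~\eqref{edeg2} we have ${\beta=A\alpha+B}$ with ${A\in F^\times}$ and ${B\in F}$, and the line ${x_2=Ax_1+B}$ is not the diagonal because ${\alpha\ne\beta}$. \qed

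\begin{remark}
\label{rfinal}
We finish by indicating the limits of these results.
\begin{enumerate}
\item
There are irrational non-special lines through three CM-points. The class polynomial of discriminant $-115$ is
$$
x^2+427864611225600\,x+130231327260672000
$$
(see \cite[Table~2]{BLP16}), and its roots are ${\alpha_\pm=-48^3\bigl(785\pm351\sqrt5\bigr)^3}$. Since ${785^2-5\cdot351^2=220}$ and ${48^2\cdot220=96\cdot5280}$, we have
$$
\alpha_+\alpha_-=(-96^3)(-5280^3).
$$
The factors on the right are the singular moduli of discriminants $-19$ and $-67$. Therefore the CM-points
$$
(0,0),\qquad(-96^3,\alpha_+),\qquad(\alpha_-,-5280^3)
$$
all lie on the line
$$
x_2=\left(\frac{785+351\sqrt5}2\right)^3x_1.
$$
This line is not among the examples of~\cite{ABP15,BLM17}. We have not determined the full list of collinear triples with unrestricted discriminants, which is finite by~\cite{BLM17}.

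\item
Theorem~\ref{thmain} extends to straight lines in~$\C^n$, by projecting onto coordinate planes: if a line over~$F$ contains a CM-point of degree at least~$3$ over~$F$, then all its non-constant coordinates coincide. We prove nothing about hyperplanes. For planes in~$\C^3$ defined over~$\Q$, Fowler~\cite{Fo24} has given a complete classification, in which coordinates of degree~$4$ occur.
\end{enumerate}
\end{remark}

\end{document}
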